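\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\F}{\mathcal F}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\inte}{\mathrm{int}}

\begin{document}
\title{Liouville first passage percolation: a short proof that the weight exponent is below 1 at high temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each vertex $v$ of a planar box of side length $N$ the weight $\e^{\gamma\eta_v}$, where $\eta$ is the discrete Gaussian free field with zero boundary values. Ding and Goswami proved that for small $\gamma>0$ any two vertices are at expected distance $O(N^{1-\gamma^2/10^3})$ in the resulting metric. We give a short and elementary proof, which yields the stronger bound $O(N^{1-\gamma^{4/3}/10^5})$. A light path is obtained by repeatedly bending line segments to the left or to the right, each time according to the sign of one Gaussian variable.
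\end{abstract}

\section{Introduction}

This paper concerns first passage percolation with weights given by the exponential of the two-dimensional discrete Gaussian free field (GFF). Let $V_N=\{0,\ldots,N\}^2$ and $\inte(V_N)=\{1,\ldots,N-1\}^2$. Write $G(u,v)$ for the expected number of visits to $v$ made by a simple random walk from $u$ before it first lies outside $\inte(V_N)$. The GFF on $V_N$ with Dirichlet boundary conditions is the centered Gaussian process $\{\eta_v\}$ with covariance $G$. We regard it as a function on $\Z^2$ that vanishes outside $\inte(V_N)$. For $\gamma>0$, the \emph{Liouville first passage percolation} (Liouville FPP) distance between $x,y\in V_N$ is
\[
D_{N,\gamma}(x,y)=\min_{\pi}\sum_{v\in\pi}\e^{\gamma\eta_v}\,,
\]
the minimum being over nearest-neighbor paths $\pi$ from $x$ to $y$ in $V_N$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $0<\gamma\le 10^{-6}$ and $N\ge1$,
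\[
\max_{x,y\in V_N}\E D_{N,\gamma}(x,y)\le C N^{1-\gamma^{4/3}/10^5}\le C N^{1-\gamma^2/10^3}\,.
\]
\end{theorem}

\begin{remark}\label{rem:subbox}
The same bound holds when $x$ and $y$ belong to a square sub-box of $V_N$ and the path is required to stay in that sub-box.
\end{remark}

The bound with exponent $1-\gamma^2/10^3$ (for small $\gamma$, with a constant depending on $\gamma$) is the main theorem of Ding and Goswami \cite{DG16}. Our purpose is to prove it simply, and we make no attempt to optimize constants. The only estimate that we quote is the classical bound \eqref{eq:variance} on $G(v,v)$.

\subsection{Background and related work}

The proof in \cite{DG16} follows a scheme developed for branching random walk in \cite{DG17}: a crossing of a rectangle is built by switching between two crossings from the previous scale. The gain and the loss at each scale are both of order $\gamma^2$, so both have to be computed precisely.

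The closest work to ours is the later paper \cite{DG19} of the same authors, which simplified and superseded \cite{DG16}. They observed that it is much cheaper to switch along a segment of slope about $\gamma^{2/3}$, and that the gain is then of order $\gamma^{4/3}$. We rely on this observation. Their argument is carried out for an auxiliary continuum field with a hierarchical structure and is then adapted to the lattice. It gives the exponent $1-c\gamma^{4/3}/\log\gamma^{-1}$ for vertices at macroscopic distance from the boundary \cite[Theorem 1.3]{DG19}. To our knowledge this was the best bound available as $\gamma\to0$, and Theorem~\ref{thm:main} removes the logarithm from it. For the relation between Liouville FPP and the dimension of Liouville quantum gravity, and for bounds at other values of the parameter, see \cite{DGw20,GP19,Ang19,CC26}.

Our geometric construction also has precedents. Erecting thin triangles on the sides of a polygon, scale after scale and in response to the noise, goes back to Leighton and Shor \cite{LS89} in the context of matching. Ding and Wirth \cite{DW23} used it for the random field Ising model, where it also leads to the exponent $4/3$; see also \cite{OPW25}. Finally, expressing the Markov property of the GFF as orthogonality for the Dirichlet form is standard \cite{S07}, as is the practice, from Gaussian multiplicative chaos \cite{RV14}, of normalizing $\e^{\gamma\eta_v}$ by its mean and viewing it as a Gaussian tilt.

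\subsection{New ingredients of the proof}

The main point is the choice of the information on which each decision is based. The path that follows a segment depends only on the discrete Laplacian of $\eta$ in a thin tube around the segment. The direction in which the segment is bent is found by testing this Laplacian against a function that is \emph{affine}, and hence discrete harmonic, on all the tubes used at smaller scales. The decision is therefore independent of all the smaller paths, and its effect on the expected weight of each vertex is given by an exact formula (Lemma~\ref{lem:gaussian}).

As a result we need no decomposition of the field into scales, no Taylor expansion of the weights, and no estimates on Poisson kernels, off-diagonal Green's functions or Gaussian maxima. Moreover, consecutive pieces of our path share an endpoint, so there is nothing to pay for joining them.

\subsection{A heuristic outline}

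Consider a tube of length $\ell$ and width of order $\epsilon\ell$. A function that changes by $1$ across the tube has Dirichlet energy of order $1/\epsilon$. So the GFF has a random tilt across the tube, of size about $\sqrt\epsilon$. Bending the axis of the tube toward the lower side saves a fraction of order $\gamma\sqrt\epsilon$ of the weight, and increases the Euclidean length by a fraction of order $\epsilon^2$. If $\epsilon$ is a small multiple of $\gamma^{2/3}$, the net saving is of order $\gamma^{4/3}$ at every scale. This outweighs the factor $\E\e^{\gamma\eta_v}=N^{O(\gamma^2)}$. The difference between Euclidean length and lattice length costs a constant factor, which is paid only at the smallest scale.

\subsection{Notation}

Throughout, $0<\gamma\le10^{-6}$ and
\begin{equation}\label{eq:epsilon}
\epsilon=(\gamma/1440)^{2/3}\,,\qquad\text{so that}\qquad \gamma\sqrt\epsilon=1440\,\epsilon^2\quad\text{and}\quad\epsilon\le10^{-4}\,.
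\end{equation}
Constants implicit in $O(\cdot)$ are absolute, $\Phi$ is the standard normal distribution function, and $d$ is Euclidean distance. A \emph{segment} is a closed line segment $S\subset\R^2$, with arbitrary direction and endpoints. Its length is $\ell(S)$, and its \emph{tube} is
\[
U(S)=\{z\in\R^2: d(z,S)\le\epsilon\,\ell(S)\}\,.
\]
For $z\in\R^2$ let $\hat z$ be the nearest point of $\Z^2$, with ties broken by a fixed rule. For finitely supported $f:\Z^2\to\R$ put
\[
Lf(u)=f(u)-\frac14\sum_{u'\sim u}f(u')\,,\qquad
\mathcal E(f)=\sum_u f(u)Lf(u)=\frac14\sum_{\{u,u'\}}\big(f(u)-f(u')\big)^2\,,
\]
where the last sum is over the edges of $\Z^2$. For $A\subset\R^2$ let $\F_A$ be the $\sigma$-field generated by $\{L\eta(u):u\in A\cap\Z^2\}$. We work with the normalized weights
\[
w_v=\e^{\gamma\eta_v}/\E\e^{\gamma\eta_v}\,.
\]

\section{Preliminaries}

\subsection{A self-similar subdivision of a segment}\label{subsec:subdivision}

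Let $S$ be a segment of length $\ell>0$ and put $r=\epsilon\ell/12$, so that $U(S)$ has radius $12r$. Fix orthonormal coordinates $(p,q)$ in which $S=[0,\ell]\times\{0\}$. For $s\in\{-1,1\}$, join both endpoints of $S$ to the point $(\ell/2,6sr)$, and cut each of these two segments into six equal pieces. Let $\mathcal C_s(S)$ be the set of the twelve pieces (see Figure~\ref{fig:children}). The $24$ segments in $\mathcal C_1(S)\cup\mathcal C_{-1}(S)$ are the \emph{children} of $S$. Each has length $\rho\ell$, where
\[
\rho=\frac{\sqrt{1+\epsilon^2}}{12}\in\Big[\frac1{12},\frac16\Big]\,.
\]
On a child $T\in\mathcal C_s(S)$, the function $sq$ ranges over $[jr,(j+1)r]$ for some $j=j(T)\in\{0,\ldots,5\}$. Each value of $j$ is taken by exactly four children. Since $U(T)$ has radius $\epsilon\rho\ell\le2r$, we have
\begin{equation}\label{eq:geometry}
d(z,S)\le8r\quad\text{and}\quad s\,q(z)\ge(j(T)-2)\,r\qquad\text{for all }T\in\mathcal C_s(S),\ z\in U(T)\,.
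\end{equation}
In particular $U(T)\subset U(S)$. The tubes of different children may overlap; this will not matter.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,1.8) -- (12,1.8) arc (90:-90:1.8) -- (0,-1.8) arc (270:90:1.8);
\draw[blue!20,line width=0.25cm,line cap=round,line join=round] (0,0) -- (6,0.9) -- (12,0) -- (6,-0.9) -- cycle;
\draw[dashed] (0,0) -- (12,0);
\draw[red,thick] (0,0) -- (6,0.9) -- (12,0) -- (6,-0.9) -- cycle;
\foreach \i in {0,...,6}{
 \foreach \sg in {-1,1}{
  \fill (\i,{0.15*\i*\sg}) circle (0.05);
  \fill ({12-\i},{0.15*\i*\sg}) circle (0.05);
 }
}
\node[scale=0.8] at (6,0.25) {$S$};
\node[scale=0.8] at (8.6,1.1) {$\mathcal C_1(S)$};
\node[scale=0.8] at (8.6,-1.1) {$\mathcal C_{-1}(S)$};
\node[scale=0.8] at (0,1.2) {$U(S)$};
\end{tikzpicture}
\caption{{\bf A segment and its children.} The tubes of the children are shaded. The function $f_S$ is affine on a neighborhood of the shaded region and vanishes outside $U(S)$.}
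\label{fig:children}
\end{figure}

\begin{lemma}\label{lem:test}
If $r\ge1$, there is a function $f_S:\Z^2\to\R$, vanishing outside $U(S)$, such that
\begin{enumerate}
\item[(a)] $f_S=q$ and $Lf_S=0$ on $U(T)\cap\Z^2$ for every child $T$ of $S$;
\item[(b)] $0<\mathcal E(f_S)\le(160\,r)^2/\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_S=q\chi$, where $\chi(z)=\min\{1,(12r-d(z,S))^+/(3r)\}$. Then $f_S$ vanishes outside $U(S)$, and it agrees with the affine function $q$ within distance $9r$ of $S$. By \eqref{eq:geometry} and $r\ge1$, the latter region contains every lattice point of $U(T)$ together with its four neighbors. This proves (a). The region also contains three non-collinear lattice points, so $f_S$ is not constant and $\mathcal E(f_S)>0$.

If $u\in U(S)$ and $u'\sim u$, then
\[
|f_S(u)-f_S(u')|\le|q(u)|\,|\chi(u)-\chi(u')|+|q(u)-q(u')|\le\frac{12r}{3r}+1=5\,.
\]
Edges with no endpoint in $U(S)$ do not contribute to $\mathcal E(f_S)$, so $\mathcal E(f_S)\le25\,|U(S)\cap\Z^2|$. The unit squares centered at the points of $U(S)\cap\Z^2$ lie in a rectangle with sides $26r$ and $\ell+26r\le38r/\epsilon$. Now (b) follows from $25\cdot26\cdot38\le160^2$.
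\end{proof}

\subsection{Two properties of the discrete GFF}

The Green's function of a lattice disk of radius $R$, evaluated at its center, is $\frac2\pi\log R+O(1)$ \cite[Theorem 1.6.6]{L91}. The disk of radius $2N$ around any $v\in V_N$ contains $V_N$, and Green's functions increase with the domain. Hence
\begin{equation}\label{eq:variance}
G(v,v)\le\tfrac2\pi\log N+O(1)\,,\qquad\text{and so}\qquad \E\e^{\gamma\eta_v}=\e^{\gamma^2G(v,v)/2}=O(N^{\gamma^2/\pi})\,.
\end{equation}

The second property is an identity. For a nonzero function $f$ vanishing outside $\inte(V_N)$, define
\[
Z_f=\mathcal E(f)^{-1/2}\sum_u f(u)\,L\eta(u)\,.
\]

\begin{lemma}\label{lem:gaussian}
The variable $Z_f$ is standard Gaussian. If $Lf=0$ on $A\cap\Z^2$, then for every event $B\in\F_A$, every $v\in\Z^2$ and every $s\in\{-1,1\}$,
\[
\E\big(w_v\mathbf 1_B\mathbf 1_{\{sZ_f<0\}}\big)=\Phi\bigg(-\frac{s\gamma f(v)}{\sqrt{\mathcal E(f)}}\bigg)\,\E\big(w_v\mathbf 1_B\big)\,.
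\]
\end{lemma}

\begin{proof}
By rescaling $f$ we may assume that $\mathcal E(f)=1$. Conditioning on the first step of the walk gives $\cov(L\eta(u),\eta_v)=G(u,v)-\frac14\sum_{u'\sim u}G(u',v)=\mathbf 1_{\{u=v\}}$ for $u\in\inte(V_N)$ and $v\in\Z^2$. By linearity we obtain in turn, for all $u,v\in\Z^2$,
\[
\cov(Z_f,\eta_v)=f(v)\,,\qquad\cov(Z_f,L\eta(u))=Lf(u)\,,\qquad\var(Z_f)=\mathcal E(f)=1\,.
\]
Thus $Z_f$ is uncorrelated with $Y=\eta_v-f(v)Z_f$ and with $L\eta(u)$ for every $u\in A\cap\Z^2$. All these variables are jointly Gaussian, so $Z_f$ is independent of $(Y,\mathbf 1_B)$. Put $a=\gamma f(v)$, so that $\e^{\gamma\eta_v}=\e^{aZ_f}\e^{\gamma Y}$. Completing the square gives $\E(\e^{aZ_f}\mathbf 1_{\{sZ_f<0\}})=\Phi(-sa)\,\E\e^{aZ_f}$. Multiplying both sides by $\E(\e^{\gamma Y}\mathbf 1_B)/\E\e^{\gamma\eta_v}$ proves the lemma.
\end{proof}

\section{Multi-scale analysis of light paths}

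It is convenient to construct connected subsets of $\Z^2$ in place of paths. A connected set contains a self-avoiding path between any two of its vertices, so nothing is lost.

\subsection{The recursive construction}

For a segment $S$, let $\widehat S$ be the set of $v\in\Z^2$ such that the closed square $v+[-\frac12,\frac12]^2$ meets $S$. This set contains $\hat z$ for every $z\in S$, and it lies within distance $1$ of $S$. It is connected in $\Z^2$, because a segment through a corner meets all four squares at that corner. The squares lie within distance $\sqrt2$ of $S$, so by comparing areas,
\begin{equation}\label{eq:straight}
|\widehat S|\le3\,\ell(S)+7\,.
\end{equation}

Call $S$ \emph{admissible} if $\ell(S)\ge1/\epsilon$ and $U(S)\subset(0,N)^2$. An admissible segment is \emph{short} if $\ell(S)<12/\epsilon$, and \emph{long} otherwise. If $S$ is long, then Lemma~\ref{lem:test} applies to it and $f_S$ vanishes outside $\inte(V_N)$. Its children are admissible and at most one sixth as long. We can therefore define a random set $\pi_S\subset\Z^2$ for every admissible $S$ by the following finite recursion.
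\begin{itemize}
\item If $S$ is short, let $\pi_S=\widehat S$.
\item If $S$ is long, let $\pi_S=\bigcup_{T\in\mathcal C_s(S)}\pi_T$, where $s=1$ if $Z_{f_S}<0$ and $s=-1$ otherwise.
\end{itemize}
Its expected normalized weight is denoted by $W(S)=\E\sum_{v\in\pi_S}w_v$.

\subsection{The induction hypotheses and the induction step}

\begin{proposition}\label{prop:induction}
For every admissible segment $S$, with endpoints $z$ and $z'$:
\begin{enumerate}
\item[(H1)] $\pi_S$ is a connected subset of $U(S)\cap\Z^2$ containing $\hat z$ and $\hat z'$;
\item[(H2)] $\pi_S$ is $\F_{U(S)}$-measurable;
\item[(H3)] $W(S)\le20\,\ell(S)^{1-\epsilon^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell=\ell(S)$. Suppose first that $S$ is short. Then (H1) holds because $\epsilon\ell\ge1$, and (H2) holds because $\pi_S$ is deterministic. Note that
\begin{equation}\label{eq:short}
(12/\epsilon)^{\epsilon^2}\le\e^{12\epsilon}\le2\,.
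\end{equation}
Since $\E w_v=1$, we get from \eqref{eq:straight} and \eqref{eq:short} that $W(S)=|\widehat S|\le10\ell\le20\,\ell^{1-\epsilon^2}$.

Now let $S$ be long, and assume (H1)--(H3) for its children. Each family $\mathcal C_s(S)$ is a chain of segments from $z$ to $z'$ in which consecutive members share an endpoint, and $U(T)\subset U(S)$ for every child $T$. This gives (H1). It also gives (H2), because $f_S$ vanishes outside $U(S)$ and so $Z_{f_S}$ is $\F_{U(S)}$-measurable.

For (H3), let $r$ and $q$ be as in Subsection~\ref{subsec:subdivision} and put $t=\gamma r/\sqrt{\mathcal E(f_S)}$. By Lemma~\ref{lem:test}(b) and \eqref{eq:epsilon},
\begin{equation}\label{eq:t}
t\ge\gamma\sqrt\epsilon/160=9\epsilon^2\,.
\end{equation}
Let $T\in\mathcal C_s(S)$ and $v\in U(T)\cap\Z^2$. By (H2) for $T$ and Lemma~\ref{lem:test}(a), we may apply Lemma~\ref{lem:gaussian} with $f=f_S$, $A=U(T)$ and $B=\{v\in\pi_T\}$. Since $sf_S(v)=sq(v)\ge(j(T)-2)r$ by \eqref{eq:geometry}, this yields
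\[
\E\big(w_v\mathbf 1_{\{v\in\pi_T\}}\mathbf 1_{\{sZ_{f_S}<0\}}\big)\le\Phi\big((2-j(T))\,t\big)\,\E\big(w_v\mathbf 1_{\{v\in\pi_T\}}\big)\,.
\]
Up to a null set, $\{sZ_{f_S}<0\}$ is the event that $\pi_S$ is built from $\mathcal C_s(S)$. Sum the last display over $v$, $T$ and $s$, recalling that $\pi_T\subset U(T)$ and that each value of $j$ occurs four times. By (H3) for the children,
\begin{equation}\label{eq:recursion}
W(S)\le\sum_{s=\pm1}\sum_{T\in\mathcal C_s(S)}\Phi\big((2-j(T))\,t\big)\,W(T)\le20\,(\rho\ell)^{1-\epsilon^2}\cdot4\sum_{j=0}^5\Phi\big((2-j)\,t\big)\,.
\end{equation}
As $\Phi(x)+\Phi(-x)=1$, the terms $j=0,\ldots,4$ add up to $5/2$. The normal density exceeds $1/3$ on $[-\frac12,0]$, so \eqref{eq:t} gives $\Phi(-3t)\le\Phi(-27\epsilon^2)\le\frac12-9\epsilon^2$. Therefore
\[
4\sum_{j=0}^5\Phi\big((2-j)\,t\big)\le12\,(1-3\epsilon^2)\le12\,\e^{-3\epsilon^2}\,.
\]
On the other hand, since $\rho\ge1/12$ and $\log12<5/2$,
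\[
12\,\rho^{1-\epsilon^2}=\sqrt{1+\epsilon^2}\;\rho^{-\epsilon^2}\le\e^{\epsilon^2/2}\,12^{\epsilon^2}\le\e^{3\epsilon^2}\,.
\]
Inserting these two bounds into \eqref{eq:recursion} gives $W(S)\le20\,\ell^{1-\epsilon^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $o=(N/2,N/2)$ and $x\in V_N$. For $k\ge0$ put $x_k=x+2^{-k}(o-x)$. For $k\ge1$ let $S_k$ be the segment from $x_{k-1}$ to $x_k$, which has length $2^{-k}|o-x|\le2^{-k}N$. Every point of $S_k$ equals $(1-\lambda)x+\lambda o$ for some $\lambda\in[2^{-k},1]$, so its distance from each side of $[0,N]^2$ is at least $2^{-k}N/2$. Since $\epsilon<1/2$, it follows that $U(S_k)\subset(0,N)^2$.

Let $m\ge0$ be the number of indices $k\ge1$ with $\ell(S_k)\ge1/\epsilon$. Then $S_1,\ldots,S_m$ are admissible. The remaining segment $S_*$, from $x_m$ to $x$, has length $2\ell(S_{m+1})\le\min\{2/\epsilon,N\}$, which is at most $2N^{1-\epsilon^2}$ by \eqref{eq:short}. By (H1),
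\[
\Pi_x=\pi_{S_1}\cup\cdots\cup\pi_{S_m}\cup\widehat{S_*}
\]
is a connected subset of $V_N$ containing $x$ and $\hat o$. By (H3) and \eqref{eq:straight},
\[
\E\sum_{v\in\Pi_x}w_v\le20\sum_{k\ge1}(2^{-k}N)^{1-\epsilon^2}+6N^{1-\epsilon^2}+7=O(N^{1-\epsilon^2})\,.
\]
For any $x,y\in V_N$, the set $\Pi_x\cup\Pi_y$ contains a self-avoiding path from $x$ to $y$. Hence, by \eqref{eq:variance},
\[
\E D_{N,\gamma}(x,y)\le\Big(\max_{v\in V_N}\E\e^{\gamma\eta_v}\Big)\,\E\sum_{v\in\Pi_x\cup\Pi_y}w_v=O\big(N^{1-\epsilon^2+\gamma^2/\pi}\big)\,.
\]
Finally, $\epsilon^2=(\gamma/1440)^{4/3}\ge5\cdot10^{-5}\gamma^{4/3}$, while $\gamma\le10^{-6}$ gives $\gamma^2\le10^{-4}\gamma^{4/3}$. Thus
\[
\epsilon^2-\gamma^2/\pi\ge\gamma^{4/3}/10^5\ge\gamma^2/10^3\,,
\]
and the theorem follows. For Remark~\ref{rem:subbox}, take $o$ to be the center of the sub-box. The same argument shows that the tubes $U(S_k)$, and hence $\Pi_x$ and $\Pi_y$, lie in the corresponding square. \qed

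\end{document}
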